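\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Moving Kronecker Sequences to the Lebesgue Measure in Short Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kronecker sequence, Wasserstein distance, badly approximable vector, lattice tiling, numerical integration.}
\subjclass[2020]{11K38, 11J13, 49Q22, 65D30.}

\begin{abstract} Let $d \geq 2$ and let $\alpha \in \mathbb{R}^d$ be badly approximable. Brown and Steinerberger proved that the first $N$ multiples of $\alpha$ in $\mathbb{T}^d$ are at $W_2$-distance $\lesssim N^{-1/d}$ from the Lebesgue measure. We give a short elementary proof which exhibits a transport plan. It uses no Fourier analysis, no smoothing inequality and no transference principle. The plan moves no mass farther than $\lesssim N^{-1/d}$, so the bound even holds for $W_{\infty}$; this answers a question of Borda and Giannoni. The same construction yields, for Lipschitz $f$,
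$$ \left| \int_{\mathbb{T}^d} f(x)\, dx - \frac{1}{N} \sum_{n=1}^{N} f(n \alpha) \right| \lesssim \frac{\| \nabla f\|^{(d-1)/d}_{L^{\infty}}\| \nabla f\|^{1/d}_{L^{1}}}{N^{1/d}},$$
which is the integration estimate of Brown and Steinerberger with $L^1$ in place of $L^2$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
This paper is concerned with the distribution of the Kronecker sequence $x_n = n\alpha \bmod 1$ in $\mathbb{T}^d = \mathbb{R}^d/\mathbb{Z}^d$. Place mass $1/N$ on each of its first $N$ points,
$$ \mu_N = \frac{1}{N} \sum_{n=1}^{N} \delta_{x_n}.$$
How far does this mass have to travel to become the Lebesgue measure $dx$? Balls of radius $\varepsilon_d N^{-1/d}$ around the points cover at most half of the torus when $\varepsilon_d$ is small, so the average distance is at least of order $N^{-1/d}$. Brown and Steinerberger \cite{bs} showed that badly approximable vectors attain this order for every $N$ when $d \geq 2$. Their proof estimates exponential sums and does not say where the mass should go. We prove the theorem by saying where it should go.

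\subsection{Setup.}
We write $|x|$ for the Euclidean norm and $\|x\|$ for the Euclidean distance from $x$ to $\mathbb{Z}^d$. The vector $\alpha \in \mathbb{R}^d$ is \textit{badly approximable} if there is $c_{\alpha} > 0$ with
\begin{equation}\label{bad}
\| n \alpha \| \geq c_{\alpha}\, n^{-1/d} \qquad \mbox{for all}~n \geq 1.
\end{equation}
The condition in \cite{bs} is stated with the maximum norm and implies \eqref{bad} with the same constant. Implicit constants in $\lesssim$ and $\gtrsim$ depend only on $c_{\alpha}$ and $d$.

For measures $\mu, \nu$ on $\mathbb{T}^d$ of the same finite mass and $1 \leq p \leq \infty$, the Wasserstein distance $W_p(\mu, \nu)$ is the infimum, over all couplings $\gamma$ of $\mu$ and $\nu$, of the $L^p(\gamma)$-norm of $\|x-y\|$ (see \cite{santa}). For probability measures, $W_p \leq W_{\infty}$. The distance $W_{\infty}$ only records the longest trip, so it does not change when both measures are multiplied by the same positive constant. We use the triangle inequality and the rule
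\begin{equation}\label{add}
W_{\infty}\Big( \sum_i \mu_i, \sum_i \nu_i \Big) \leq \max_i W_{\infty}(\mu_i, \nu_i),
\end{equation}
which follows by adding couplings. In this notation, the lower bound above reads
\begin{equation}\label{lower}
W_1(\mu_N, dx) \geq c_d N^{-1/d}.
\end{equation}

\subsection{Existing Results in One Dimension.}
On the circle a logarithm is unavoidable. Steinerberger \cite{stein0} proved $W_2(\mu_N, dx) \lesssim (\log N)^{1/2}/N$ for badly approximable $\alpha$ and $N \geq 2$, and Graham \cite{graham} showed that no sequence has a better rate for all $N$. For $W_{\infty}$ the corresponding rate is $(\log N)/N$, see \cite{graham}. A proof for $d \geq 2$ must therefore break down somewhere when $d=1$. Ours does so at the series $\sum j^{-d}$.

\subsection{Existing Results in Higher Dimensions.}
The result that we reprove is the following.

\begin{theorem}[Brown \& Steinerberger {\cite[Theorems 5 and 6]{bs}}]\label{thm:bs}
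Let $d \geq 2$ and let $\alpha$ be badly approximable. Then $W_2(\mu_N, dx) \lesssim N^{-1/d}$ and, for differentiable $f:\mathbb{T}^d \rightarrow \mathbb{R}$,
$$ \left| \int_{\mathbb{T}^d} f\, dx - \int_{\mathbb{T}^d} f \, d\mu_N \right| \lesssim \| \nabla f\|^{(d-1)/d}_{L^{\infty}}\| \nabla f\|^{1/d}_{L^{2}} N^{-1/d}.$$
\end{theorem}

The original proof smooths $\mu_N$ with the heat kernel and applies Peyre's comparison of $W_2$ with the $\dot H^{-1}$-norm \cite{peyre}. It then uses Khintchine's transference principle to control $\langle k, \alpha \rangle \bmod 1$ and sums the resulting small denominators over dyadic shells of frequencies. The smoothing inequalities of Borda and Cuenin \cite{bc} carry the Fourier approach beyond $p=2$.

\begin{theorem}[Borda \& Giannoni \cite{bg}]\label{thm:bg}
Under the same assumptions, for $1 \leq p < \infty$ and $N \geq 2$,
$$ W_p(\mu_N, dx) \lesssim p^{\frac{d+1}{2d}} N^{-1/d} \qquad \mbox{and} \qquad W_{\infty}(\mu_N, dx) \lesssim (\log N)^{\frac{d+1}{2d}} N^{-1/d}.$$
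\end{theorem}

Borda and Giannoni leave open whether the logarithm is needed. The closest geometric result is due to Gw\'o\'zd\'z \cite{gwozdz}, who obtained the rate $N^{-1/d}$ in $W_{\infty}$ for a digital sequence in the cube. Her proof shifts the walls of dyadic boxes and relies on each box containing the right number of points up to rounding.

\section{Main Results}
\subsection{Kronecker sequences.}
The following statement contains the first half of Theorem \ref{thm:bs} as well as Theorem \ref{thm:bg}.

\begin{theorem}\label{thm:main}
Let $d \geq 2$ and let $\alpha \in \mathbb{R}^d$ be badly approximable. Then, for all $N \geq 1$,
$$ W_2(\mu_N, dx) \leq W_{\infty}(\mu_N, dx) \lesssim N^{-1/d}.$$
\end{theorem}

The proof consists of three observations.
\begin{enumerate}
\item The points $x_1, \dots, x_N$ split into blocks, each of which is a slightly perturbed lattice. Each point thus owns a tile, and the tiles of a block fill the torus.
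\item Let each point, carrying unit mass, inflate into its tile at bounded speed. Points in short blocks have large tiles and take a long time, but they are far apart. The mass $\sigma_s$ that is still moving at time $s$ therefore satisfies
$$\boxed{ \sigma_s \lesssim s^{-d}\, dx. }$$
\item A long trip can be replaced by many simultaneous short trips if spare mass is waiting at the intermediate stops (Fig.~\ref{fig}). The last block supplies enough spare mass because $\sum j^{-d} < \infty$.
\end{enumerate}

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \t in {1,2,3}
\draw [dashed, scale=\t] (1.3,0) -- (0.8,0.45) -- (-0.3,0.45) -- (-0.7,0) -- (-0.2,-0.45) -- (0.9,-0.45) -- cycle;
\draw [very thick, scale=3.7] (1.3,0) -- (0.8,0.45) -- (-0.3,0.45) -- (-0.7,0) -- (-0.2,-0.45) -- (0.9,-0.45) -- cycle;
\filldraw (0,0) circle (0.05cm);
\node at (-0.3,0) {$x_n$};
\draw [thick, ->] (0.12,0) -- (1.2,0);
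\draw [thick, ->] (1.4,0) -- (2.5,0);
\draw [thick, ->] (2.7,0) -- (3.8,0);
\draw [thick, ->] (4,0) -- (4.7,0);
\end{tikzpicture}
\end{center}
\caption{A point and its tile. Each dashed region holds one unit of borrowed mass. When everything advances by one step, the point is emptied, the tile is filled and the borrowed mass is restored.}
\label{fig}
\end{figure}

Several ingredients have a history. Comparing an orbit with the lattice generated by a best approximation is standard, see Chevallier's survey \cite{chevallier}. Cutting $N$ greedily into denominators is the argument of Ostrowski that bounds the discrepancy in one dimension \cite[Chapter 2, \S 3]{kuipers}. Santambrogio \cite{santa2} estimates transport densities by contracting cells towards atoms, as in (2). Step (3) is a discrete form of the principle that a bounded flux allows a transport with bounded displacement, for which see Sodin and Tsirelson \cite{st}. Our contribution is the boxed bound and its use in (3); no result from these works is assumed.

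\subsection{Integration.}
Integrating the boxed bound in $s$, instead of summing it, gives an error estimate.

\begin{theorem}\label{thm:int}
Let $d \geq 2$ and let $\alpha \in \mathbb{R}^d$ be badly approximable. Then, for all $N \geq 1$ and all Lipschitz $f:\mathbb{T}^d \rightarrow \mathbb{R}$,
$$ \left| \int_{\mathbb{T}^d} f(x)\, dx - \frac{1}{N} \sum_{n=1}^{N} f(n \alpha) \right| \lesssim \| \nabla f\|^{(d-1)/d}_{L^{\infty}}\| \nabla f\|^{1/d}_{L^{1}} N^{-1/d}.$$
\end{theorem}

A differentiable function with bounded gradient is Lipschitz, and $\|\nabla f\|_{L^1} \leq \|\nabla f\|_{L^2}$, so this contains the second half of Theorem \ref{thm:bs}. The $L^1$-version was proved for the regular grid in \cite[\S 2.4]{bs} and posed there as a question for Kronecker sequences. Steinerberger \cite{stein1} later showed that it holds for all point sets in the cube with optimal $W_{\infty}$-distance. Here a direct proof takes only a few lines.

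\subsection{The Diophantine condition.}
It is also asked in \cite[\S 2.2]{bs} whether $\alpha$ has to be badly approximable. It does, even for the weakest of the distances.

\begin{theorem}\label{thm:conv}
Let $\alpha \in \mathbb{R}^d$. If $W_1(\mu_N, dx) \leq C N^{-1/d}$ for some $C$ and all $N \geq 1$, then $\alpha$ is badly approximable.
\end{theorem}

Dick, Goda, Larcher, Pillichshammer and Suzuki \cite{dick} proved the analogous characterization of quasi-uniform Kronecker sequences.

\section{Proofs}

\subsection{Blocks and tiles.}
Throughout \S 3.1--\S 3.4, the vector $\alpha$ satisfies \eqref{bad}. Finitely many subsets of $\mathbb{R}^d$ \textit{tile} $\mathbb{T}^d$ if their integer translates cover almost every point exactly once.

\begin{lemma}\label{lem:tiles}
For every $N$ there are a partition of $\{1, \dots, N\}$ into blocks of consecutive integers and sets $E_1, \dots, E_N \subset \mathbb{R}^d$ with the following properties. If $q_n$ is the length of the block containing $n$ and $r_n = q_n^{-1/d}$, then
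\begin{enumerate}
\item[(a)] $q_n \gtrsim n$,
\item[(b)] $E_n$ has volume $1$ and lies in a ball of radius $K \lesssim 1$ centered at $0$,
\item[(c)] as $n$ runs through any one block, the sets $n\alpha + r_n E_n$ tile $\mathbb{T}^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to construct the last block $\{N-q+1, \dots, N\}$, since we can then repeat the construction with $N-q$ in place of $N$. Choose $1 \leq q \leq N$ so that $\delta = \|q\alpha\|$ is minimal, and put $r = q^{-1/d}$. By \eqref{bad} and Dirichlet's pigeonhole principle,
$$ r \lesssim \delta \lesssim N^{-1/d} \leq r.$$
In particular $q \gtrsim N$, which gives (a). Choose $\beta \in q^{-1}\mathbb{Z}^d$ with $|\alpha - \beta| = \delta/q$. The minimality of $\delta$ implies
$$ \|j \beta\| \geq \|j \alpha\| - |j|\delta/q \geq \delta/2 \qquad \mbox{for}~1 \leq |j| \leq q/2.$$
Hence $\beta$ has order exactly $q$ in $\mathbb{T}^d$, the lattice $\mathbb{Z}^d + \mathbb{Z}\beta$ has covolume $1/q = r^d$, and its nonzero vectors have length at least $\min(1, \delta/2) \gtrsim r$.

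The Voronoi cell $V$ of this lattice is therefore a convex set of volume $r^d$ which contains a ball of radius $\rho \gtrsim r$ centered at $0$. If $0 \neq y \in V$, then $V$ contains the cone with apex $y$ over the equatorial disk of this ball orthogonal to $y$. Comparing volumes gives $|y| \rho^{d-1} \lesssim r^d$, and so $|y| \lesssim r$.

The sets $(N-q)\alpha + j\beta + V$, $1 \leq j \leq q$, tile $\mathbb{T}^d$. For $n = N-q+j$, the $j$-th of them equals $n\alpha + rE_n$, where
$$ E_n = r^{-1}\big(V + j(\beta - \alpha)\big).$$
This gives (c), and (b) follows from $|j(\beta - \alpha)| \leq \delta \lesssim r$.
\end{proof}

\subsection{The moving mass.}
Fix $N$ and the objects from Lemma \ref{lem:tiles}. For $s \geq 0$, let $\nu_{n,s}$ be the distribution of
$$ n\alpha + \min(s, r_n)\, y \quad \bmod 1, \qquad \mbox{where}~y~\mbox{is uniformly distributed in}~E_n.$$
Thus $\nu_{n,0} = \delta_{x_n}$, and $\nu_{n,s}$ is the uniform probability measure on the tile of $x_n$ once $s \geq r_n$. Using the same $y$ at two different times and (b), we have
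\begin{equation}\label{speed}
W_{\infty}(\nu_{n,s}, \nu_{n,t}) \leq K|s-t|,
\end{equation}
while (c) says that
\begin{equation}\label{fill}
\sum_{n \in B} \nu_{n,r_n} = (\# B)\, dx \qquad \mbox{for every block}~B.
\end{equation}
The mass that is still moving at time $s$ is
$$ \sigma_s = \sum_{n:\, r_n > s} \nu_{n,s}.$$

\begin{lemma}\label{lem:density}
There is a constant $1 \leq A \lesssim 1$ such that $\sigma_s \leq A s^{-d}\, dx$ for all $s > 0$.
\end{lemma}

\begin{proof}
The set $sE_n$ has volume $s^d$ and lies within distance $Ks$ of $0$. The density of $\sigma_s$ at $x$ is thus at most $s^{-d}$ times the number of pairs $(n,k)$ with $r_n > s$, $k \in \mathbb{Z}^d$ and $|n\alpha - k - x| \leq Ks$. The condition $r_n > s$ forces $s < 1$ and, by (a), $n \lesssim s^{-d}$. For two distinct pairs, the points $n\alpha - k$ and $n'\alpha - k'$ are then at distance at least $c_{\alpha}|n-n'|^{-1/d} \gtrsim s$ if $n \neq n'$, and at least $1 > s$ if $n = n'$. A ball of radius $Ks$ contains $\lesssim 1$ such points.
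\end{proof}

\subsection{Kronecker sequences: Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $q = q_N \gtrsim N$ be the length of the last block, let $M = N-q$, and set
$$ h = (2A/q)^{1/d} \lesssim N^{-1/d}, \qquad \sigma = \sum_{j \geq 1} \sigma_{jh}.$$
Since $d \geq 2$, Lemma \ref{lem:density} gives
$$ \sigma \leq A h^{-d} \sum_{j \geq 1} j^{-d} \, dx \leq q \, dx.$$

\textit{First move.} We spread the points of the last block over their tiles. These points have $r_n = q^{-1/d} < h$, so they do not contribute to $\sigma$, and \eqref{add}, \eqref{speed}, \eqref{fill} give
$$ W_{\infty}\Big( \sum_{n \leq N} \delta_{x_n},\ \sum_{n \leq M} \delta_{x_n} + q\, dx \Big) \leq Kh.$$

\textit{Second move.} For all $n \leq M$ and all $j \geq 0$ with $jh < r_n$, we move $\nu_{n,jh}$ to $\nu_{n,(j+1)h}$. For fixed $n$, the sources are $\delta_{x_n}$ and the terms of $\sigma$ with index $n$. The targets are the same terms of $\sigma$ and $\nu_{n,r_n}$. Summing over $n \leq M$ and using \eqref{add}, \eqref{speed}, \eqref{fill} again, we obtain
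$$ W_{\infty}\Big( \sum_{n \leq M} \delta_{x_n} + \sigma,\ M\, dx + \sigma \Big) \leq Kh.$$
By \eqref{add}, we may add the nonnegative measure $q\,dx - \sigma$ to both arguments:
$$ W_{\infty}\Big( \sum_{n \leq M} \delta_{x_n} + q \, dx,\ N\, dx \Big) \leq Kh.$$
The two moves together show that $W_{\infty}(\mu_N, dx) \leq 2Kh \lesssim N^{-1/d}$.
\end{proof}

\subsection{Integration: Proof of Theorem \ref{thm:int}}
\begin{proof}
Mollification approximates $f$ uniformly and increases neither norm of $\nabla f$, so we may assume that $f$ is smooth and nonconstant. By \eqref{fill} and the fundamental theorem of calculus,
\begin{align*}
\left| N \int_{\mathbb{T}^d} f \, dx - \sum_{n=1}^{N} f(n\alpha) \right| &= \left| \sum_{n=1}^{N} \int_{E_n} \big( f(n\alpha + r_n y) - f(n\alpha) \big)\, dy \right| \\
&\leq K \sum_{n=1}^{N} \int_0^{r_n} \int_{E_n} |\nabla f(n\alpha + sy)| \, dy \, ds \\
&= K \int_0^{\infty} \int_{\mathbb{T}^d} |\nabla f| \, d\sigma_s \, ds.
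\end{align*}
The inner integral is at most $N \|\nabla f\|_{L^{\infty}}$, because $\sigma_s$ has mass at most $N$. It is also at most $A s^{-d} \|\nabla f\|_{L^1}$, by Lemma \ref{lem:density}. We use the first bound for $s \leq t$ and the second for $s > t$, where
$$ t = \left( \frac{\|\nabla f\|_{L^1}}{N \|\nabla f\|_{L^{\infty}}} \right)^{1/d}.$$
Since $d \geq 2$, the total is
$$\lesssim t N \|\nabla f\|_{L^{\infty}} + t^{1-d} \|\nabla f\|_{L^1} = 2 N^{1-1/d} \|\nabla f\|_{L^{\infty}}^{(d-1)/d} \|\nabla f\|_{L^1}^{1/d},$$
and it remains to divide by $N$.
\end{proof}

\subsection{The Diophantine condition: Proof of Theorem \ref{thm:conv}}
\begin{proof}
Fix an integer $m \geq 1$ with $C m^{-1/d} \leq c_d/2$, where $c_d$ is the constant in \eqref{lower}, and let $q \geq 1$. Moving $x_{n+jq}$ to $x_n$ for $1 \leq n \leq q$ and $0 \leq j < m$ shows that $W_1(\mu_{mq}, \mu_q) \leq m \|q\alpha\|$. Hence
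$$ c_d\, q^{-1/d} \leq W_1(\mu_q, dx) \leq m \|q \alpha\| + C (mq)^{-1/d} \leq m\|q\alpha\| + \frac{c_d}{2}\, q^{-1/d},$$
which is \eqref{bad} with $c_{\alpha} = c_d/(2m)$.
\end{proof}

\end{document}
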